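# An Exact Critical Exponent for Neural Network Pruning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trained neural networks tolerate the loss of most of their weights if the smallest ones are deleted gradually and the others are fine-tuned. Experiments suggest that this process ends at a second-order critical point, but its exponents have only been fitted. We solve the process in the thermodynamic limit for a perceptron with Gaussian inputs, fine-tuned on one fixed data set. We prove that its observables approach their critical values as $(p-p_c)^{\mu+o(1)}$, where $p$ is the density of remaining edges. The exponent $\mu\approx0.710$ solves $D_{2/\mu-1}(\sqrt\mu)=0$, with $D$ the parabolic cylinder function. It does not depend on the amount of data, the distribution of the trained weights, or the choice of slow schedule. The mean rate of weight reorganization diverges at $p_c$, and the surviving weights develop a pseudogap with exponent $2/\mu-1\approx1.815$. Finally, we extend the scaling law to neuron-by-neuron pruning of the input layer of a deep network.

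---

Statistical physics has long used the perceptron [1] to study collective phenomena in Artificial Neural Networks (ANNs). Gardner computed its storage capacity [2], and her method was soon extended to diluted couplings [3]. Dilution is now also a practical matter, because modern ANNs carry many more weights than their tasks need. A standard remedy is to delete the smallest weights, retrain, and repeat [4,5].

Pesce, He and Caldarelli [6] followed this procedure until the network broke down. They fitted power laws in $p-p_c$ to the accuracy and the prediction entropy, with exponents $\mu$ and $\theta$, and proposed a universal second-order transition. Other evidence for scaling under pruning is also numerical [7,8]. Analytical results cover the connectivity threshold of random layered networks [9], a single round of magnitude pruning [10,11], and conditions under which iterated pruning recovers a sparse signal [12,13]. To our knowledge, no critical exponent has been derived for iterated magnitude pruning with fine-tuning. The obstacle is that each mask depends on the data through all earlier rounds.

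Here we treat this dependence exactly in a solvable model. We prove that there is a scaling law with an exponent common to the observables, and we compute that exponent. Complete proofs are in the Supplementary Materials.

The dense network is a perceptron with weights $\mathbf w^0\in\mathbb R^N$, drawn independently from any distribution with a density and unit second moment. The data are the $n$ rows of a matrix $X$ with independent $\mathcal N(0,1/N)$ entries, independent of $\mathbf w^0$, and $n/N\to\alpha\in(0,1)$. As in post-training compression [14], the targets are the outputs of the dense network, so the loss is $\|X(\mathbf w-\mathbf w^0)\|^2$.

Round $t$ keeps the $\lfloor p_tN\rfloor$ weights of largest magnitude and permanently removes the rest. Gradient descent on the survivors, run to convergence, then gives $\mathbf w^t$. Almost surely, zero loss is attainable with any $n$ weights and with no smaller set. Fine-tuning therefore ceases to compensate for pruning at $p_c=\alpha$.

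Write $\varepsilon_t=p_t-p_c$. We consider *slow schedules*, meaning that $1=p_0>p_1>\cdots$ tends to $p_c$ and that, for some $\kappa>1$ and all large $t$,

$$\varepsilon_t^{\kappa}\le\delta_t:=\frac{p_{t-1}-p_t}{\varepsilon_t}\le\varepsilon_t^{1/\kappa}.\tag{1}$$

Every schedule $\varepsilon_t=(1-\alpha)(1+t/t_*)^{-a}$ with $a,t_*>0$ qualifies. We let $N\to\infty$ first and $t\to\infty$ afterwards.

A Gaussian test input $\mathbf x$ is classified by the sign of $\mathbf w\cdot\mathbf x+h_b$, where $h_b$ is a fixed bias. The logistic function of this field gives the class probabilities. We use the four observables of Ref. [6]. The first three depend only on

$$Q_t=\lim_{N\to\infty}\|\mathbf w^t\|^2/N,\qquad R_t=\lim_{N\to\infty}\mathbf w^t\cdot\mathbf w^0/N .$$

*Accuracy* ($A$) is the probability of agreeing with the dense network on a test input. For $h_b=0$ it equals $\frac12+\frac1\pi\arcsin(R/\sqrt Q)$.

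*Prediction Entropy* ($PE$) is the entropy of the predicted class. It equals $\log2$ for $h_b=0$, and has a nonzero derivative in $Q$ otherwise.

*Outcome Entropy* ($OE$) is the mean entropy of the class probabilities. For $h_b=0$ its derivative in $Q$ is negative.

*Evolution Metric* ($EM$) compares two rounds. It is the mean squared displacement of the weights that survive both, divided by their variance at the earlier one.

The first step reduces the $N$ coupled weights to a single random process. Let $W_0$ have the law of a dense weight, and let $\xi_1,\xi_2,\dots$ be standard normal variables, independent of each other and of $W_0$. Starting from the sure event $S_0$, define

$$S_t=S_{t-1}\cap\{|W_{t-1}|>\tau_t\},\qquad W_t=W_{t-1}+d_t+\sqrt{v_t}\,\xi_t .\tag{2}$$

The threshold $\tau_t$ is fixed by $P(S_t)=p_t$, and $B_t=S_{t-1}\setminus S_t$ is the event of removal in round $t$. We write $E[\,\cdot\,;S]$ for an expectation restricted to $S$. The memory term $d_t$ is the linear combination of $\xi_1,\dots,\xi_{t-1}$ satisfying

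$$E[d_t\xi_r;S_t]=E[W_{t-1}\xi_r;B_t]\quad(r<t),\tag{3}$$

and the noise variance is

$$v_t=\frac{\alpha}{p_t\varepsilon_t}\left(q_t+E[d_t^2;S_t]\right),\qquad q_t=E[W_{t-1}^2;B_t].\tag{4}$$

The variable $W_t$ is defined even after removal. The actual weight is $w_t=W_t\mathbf 1_{S_t}$.

**Proposition.** *For each $t$, the empirical law of the trajectories $(\mathbf w^0_i,\dots,\mathbf w^t_i)$, $i\le N$, converges in probability, together with its second moments, to the law of $(w_0,\dots,w_t)$.*

Our main result describes the approach of this process to $p_c$.

**Theorem.** *Let $\mu$ be the unique solution in $(2/3,1)$ of*

$$D_{2/\mu-1}(\sqrt\mu)=0 .\tag{5}$$

*For every $\alpha$, every weight distribution as above, and every slow schedule, $w_t$ converges in mean square to a limit $w_c$. In particular $(Q_t,R_t)$ has a finite limit $(Q_c,R_c)$. As $t\to\infty$,*

$$Q_c-Q_t=\varepsilon_t^{\mu+o(1)},\qquad R_c-R_t=o(Q_c-Q_t),\tag{6}$$

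$$EM(w_t,w_c)=\varepsilon_t^{\mu+o(1)},\qquad\max_{r>t}\tau_r=\varepsilon_t^{\mu/2+o(1)}.\tag{7}$$

*The critical weights satisfy*

$$P(0<|w_c|\le x)=x^{2/\mu+o(1)}\qquad(x\to0).\tag{8}$$

The power series of $D$ gives $\mu\approx0.710$. By Eq. (6), every smooth observable $O(Q,R)$ with $\partial_QO\ne0$ at the critical point obeys

$$|O(p)-O_c|=(p-p_c)^{\mu+o(1)} .\tag{9}$$

If the early rounds are also fine enough, for instance if $t_*$ is large in the schedules above, then $R_c>0$. Equation (9) then holds for $A$ and $OE$ at zero bias. By continuity it holds for $A$, $PE$ and $OE$ together at every small nonzero bias. The agreement between exponents reported in Ref. [6] is thus an identity in this model, $\theta=\mu$. Equation (7) gives a counterpart of the peak in $EM$ seen there, since the reorganization per unit of pruned density, $EM/(p-p_c)$, diverges with exponent $1-\mu\approx0.29$.

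A short heuristic, which is not part of the proof, explains Eq. (5). Near $p_c$, fine-tuning makes the weights diffuse, and pruning absorbs them at $|w|=\tau$. Let $s$ be the variance still to be accumulated before $p_c$ is reached. Equation (4) becomes $ds=\tau^2d\varepsilon/\varepsilon$, so $s\propto\varepsilon^\mu$ forces $\tau=\sqrt{\mu s}$. The diffusion equation has self-similar densities $s^{\nu/2}e^{z^2/4}D_\nu(z)$, with $z=|w|/\sqrt s$. For these, the mass still to be absorbed is $\varepsilon\propto s^{(\nu+1)/2}$, which gives $\nu=2/\mu-1$. Requiring the density to vanish at the threshold yields Eq. (5).

Zeros of $D_\nu$ are familiar from diffusion near a prescribed square-root boundary [15,16]. Here the boundary also sets the diffusion rate, and this feedback selects one exponent, as in self-similarity of the second kind [17]. The depletion (8) of small weights resembles the pseudogaps of marginally stable glasses [18].

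Gradual removal is essential. If the density $p$ is reached in one round, Eq. (4) gives $Q\propto(p-p_c)^{-1}$ and, at zero bias, $A-\frac12\propto(p-p_c)^{1/2}$. This is the usual interpolation peak [19]. Under a slow schedule the threshold instead falls to zero, because fine-tuning keeps producing new small weights. The norm stays finite, and the exponent changes from $1/2$ to $\mu$.

The result also applies to a deep network with any number of classes whose input layer consists of a fixed number of such neurons. Suppose that these have independent weights and independent data sets and follow the same schedule, while the later layers are arbitrary and fixed. Each of $A$, $PE$ and $OE$ then obeys Eq. (9), provided that the sum of its derivatives with respect to the neurons' squared norms is nonzero at $p_c$.

In conclusion, iterated magnitude pruning with fine-tuning has a provable critical point with a universal anomalous exponent. The theorem concerns the approach from above to the point where exact compensation ends, at which the accuracy can still exceed chance. It does not cover simultaneous pruning of all layers with cross-entropy loss on structured data. Whether the collapse observed in Ref. [6] belongs to the same class remains open. The vanishing threshold (7) and the pseudogap (8) provide tests that require only the weights.

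## Supplementary Materials

### S1. Effective dynamics

We prove the Proposition by conditioning on the past, in the spirit of Refs. [20,21]. In this section $S_t$ and $B_t$ also denote the sets of surviving and newly removed indices.

Let $\mathcal V_t=\ker X\cap\mathbb R^{S_t}$, which has dimension $|S_t|-n$. Gradient descent converges to the nearest point of zero loss. Hence $\Delta^t=\mathbf w^t-\mathbf w^{t-1}$ is the shortest vector of $\mathcal V_{t-1}$ equal to $-\mathbf w^{t-1}$ on $B_t$, and $\Delta^t\perp\mathcal V_t$. Let $\mathcal H_t$ be the space of vectors supported on $S_t$ and orthogonal to $\Delta^1,\dots,\Delta^t$.

We claim that, given $\mathbf w^0,\dots,\mathbf w^t$, the space $\mathcal V_t$ is a uniformly distributed subspace of $\mathcal H_t$. We prove this and the Proposition together by induction. Both hold for $t=0$.

Assume them for $t-1$. The law of $W_{t-1}$ has no atoms, so the empirical law still converges when the indicator of $S_t$ is included. The matrix $E[\xi_r\xi_{r'};S_t]$, $r,r'<t$, is positive definite. The restrictions of $\Delta^1,\dots,\Delta^{t-1}$ to $S_t$ are therefore linearly independent with probability tending to one, and we work on this event.

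Put $\mathcal K=\mathcal H_{t-1}\cap\mathbb R^{S_t}$. Let $\mathbf a$ be the shortest vector of $\mathcal H_{t-1}$ equal to $-\mathbf w^{t-1}$ on $B_t$. It is determined by the past and is orthogonal to $\mathcal K$. On $S_t$ it is a linear combination of the earlier increments, with coefficients fixed by $\mathbf a\cdot\Delta^r=0$ for $r<t$. In the limit these equations become Eq. (3), so

$$\|\mathbf a\|^2/N\to q_t+E[d_t^2;S_t].$$

Write $\Delta^t=\mathbf a+\mathbf u$ with $\mathbf u\in\mathcal K$. Orthogonal maps of $\mathcal K$ preserve the conditional law of $\mathcal V_{t-1}$, and hence that of $(\mathbf u,\mathcal V_t)$. Thus $\mathbf u$ has a uniform direction in $\mathcal K$. Given $\mathbf u$, the space $\mathcal V_t$ is uniform in $\mathcal K\cap\mathbf u^\perp=\mathcal H_t$, which proves the claim.

To find $\|\mathbf u\|$, represent $\mathcal V_{t-1}$ as the kernel in $\mathcal H_{t-1}$ of a fresh Gaussian matrix $X'$ with $n-t+1$ rows. Then $\mathbf u$ is the shortest solution in $\mathcal K$ of $X'\mathbf u=-X'\mathbf a$, and $X'\mathbf a$ is independent of $X'|_{\mathcal K}$. The standard inverse-Wishart identity gives

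$$\frac{\|\mathbf u\|^2}{\|\mathbf a\|^2}\overset{\rm law}=\frac{\chi^2_{n-t+1}}{\chi^2_{|S_t|-n+1}}\longrightarrow\frac\alpha{\varepsilon_t}.$$

The codimension of $\mathcal K$ in $\mathbb R^{S_t}$ is fixed. Up to an error of norm $o(\sqrt N)$, the entries of $\mathbf u$ on $S_t$ are therefore fresh independent $\mathcal N(0,v_t)$ variables. The law of large numbers completes the induction. ∎

### S2. Removing the memory

From now on we study Eqs. (2)–(4), with $t$ large unless stated otherwise. Set

$$e_t=P(B_t),\quad\ell_t=\log\frac1{\varepsilon_t},\quad s_t=\sum_{r>t}v_r,\quad F_t(x)=P(S_t,\,|W_t|\le x).$$

The core of the Theorem is

$$s_t=\varepsilon_t^{\mu+o(1)}.\tag{S1}$$

The letters $c,C$ denote positive constants independent of $t$, and $T(z)=P(\xi_1>z)$. A quantity is *negligible* if it is $O(\varepsilon_t^j)$ for every $j$. By Eq. (1), $e_r\ge\varepsilon_r^{\kappa+1}$, so the sum of a negligible sequence over $r>t$ is negligible.

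The memory $d_t$ is a centered Gaussian variable. Call its variance $\sigma_t^2$. A standard normal $\xi$ satisfies $E[\xi^2;S]\ge c$ if $P(S)\ge\alpha$, and $E[\xi^2;B]\le CP(B)\log(2/P(B))$ for every $B$. Equation (3) and the Cauchy–Schwarz inequality give

$$c\sigma_t^2\le E[d_t^2;S_t]=E[W_{t-1}d_t;B_t]\le C\sigma_t\sqrt{q_te_t\log(2/e_t)}.$$

Since $q_t\le\tau_t^2e_t$, it follows that

$$v_t=(1+o(1))\frac{q_t}{\varepsilon_t}\le(1+o(1))\tau_t^2\delta_t,\qquad\sigma_t^2\le Cv_t\varepsilon_te_t\ell_t .\tag{S2}$$

The same estimates give $v_t+\sigma_t^2\le C\tau_t^2\delta_t$ for all $t\ge1$, with $C$ depending only on $\alpha$. A survivor must move by more than $\tau_t$ to change sign, so

$$P(S_t,\ W_tW_{t-1}\le0)\le2e^{-c/\delta_t}.\tag{S3}$$

Let $P^{(t)}$ be the law of the path $(W_r)$ with the same $\tau_r$ and $v_r$, but with $d_r=0$ for $r>t$.

We also define *walkers launched at $t$*. They start from $Z_t=|W_t|$ on $S_t$, take independent $\mathcal N(0,v_r)$ steps, and are removed in the first round $r>t$ with $Z_{r-1}\le\tau_r$. Tildes refer to walkers. Thus $\tilde e_r$ is the mass removed in round $r$, $\tilde\varepsilon_r$ is the mass removed after round $r$, and $\tilde F_r(x)$ is the mass that survives round $r$ and has $Z_r\le x$.

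**Lemma 1.** *For every function $f$ of the path with values in $[0,1]$,*

$$Ef\le e^{\varepsilon_t}\big(E^{(t)}f\big)^{1-\sqrt{\varepsilon_t}},\qquad E^{(t)}f\le e^{\varepsilon_t}(Ef)^{1-\sqrt{\varepsilon_t}} .\tag{S4}$$

*If $f$ vanishes outside $S_t$ and depends only on the magnitudes from round $t$ until removal, then, uniformly in $f$,*

$$Ef=(1+o(1))\,\tilde Ef+\text{negligible}.\tag{S5}$$

*Proof.* Put $\zeta_r=\xi_r$ for $r\le t$ and $\zeta_r=(W_r-W_{r-1})/\sqrt{v_r}$ for $r>t$. The path is the same function of $(W_0,\zeta)$ under both laws. Under $P^{(t)}$ the vector $\zeta$ is standard normal. Under $P$ it equals $(I+\mathsf M)\xi$, where by Eq. (S2)

$$h^2:=\|\mathsf M\|_F^2=\sum_{r>t}\sigma_r^2/v_r\le C\varepsilon_t^2\ell_t .$$

On a finite horizon, let $1+y_i$ be the eigenvalues of the inverse covariance of $\zeta$ under $P$. Then $\sum y_i^2\le Ch^2$. For $|j|\ge1$ and $|j|h$ small, Gaussian integration gives

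$$E^{(t)}\Big(\frac{dP}{dP^{(t)}}\Big)^{j}=\prod_i\frac{(1+y_i)^{j/2}}{(1+jy_i)^{1/2}}\le e^{Cj^2h^2}.$$

Use this with $j=\varepsilon_t^{-1/2}$ and $j=1-\varepsilon_t^{-1/2}$. Hölder's inequality gives Eq. (S4), and approximation removes the finite horizon.

If $E^{(t)}f\ge\exp(-\varepsilon_t^{-1/4})$, the ratio of the two expectations is $1+o(1)$. Otherwise both are negligible. Finally, Eq. (S3) also holds under $P^{(t)}$. Outside a negligible event, $|W_r|$ therefore coincides with a walker until removal. ∎

**Lemma 2.** *We have $s_t<\infty$ and*

$$\int T(x/\sqrt{s_t})\,dF_t(x)\le2\varepsilon_t,\qquad\tau_{t+1}\le\ell_t\sqrt{s_t}.\tag{S6}$$

*Proof.* A walker with $Z_u\le0$ is removed by round $u+1$. Hence

$$\int T\big(x/\sqrt{v_{t+1}+\dots+v_u}\big)\,dF_t\le\tilde\varepsilon_t\le2\varepsilon_t.$$

If the variances had an infinite sum, the left side would tend to $p_t/2$ as $u\to\infty$, which is impossible. This proves the first two statements.

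Suppose that $\tau_{t+1}>\ell_t\sqrt{s_t}$. By Lemma 1 and the Gaussian maximal inequality, only a negligible mass of the weights in $S_{t+1}$ is later removed with magnitude below $\tau_{t+1}/2$. Then

$$s_t\ge(1-o(1))\sum_{r>t+1}q_r/\varepsilon_{t+1}\ge\tau_{t+1}^2/5,$$

a contradiction. ∎

With $z=x/\sqrt{s_t}$ and any fixed $J$, Lemma 2 implies

$$F_t(J\sqrt{s_t})\le C_J\varepsilon_t,\qquad\int(1+z)^3e^{-z^2/2}dF_t\le C\varepsilon_t\ell_t^4,\qquad\frac{v_{t+1}}{s_t}\le\varepsilon_t^{c}.\tag{S7}$$

For the middle bound, use $T(z)\ge ce^{-z^2/2}/(1+z)$ on $z\le\ell_t$. The rest of the integral is negligible. The last bound follows from Eqs. (1) and (S2).

### S3. Scaling functions

For $1<\nu<2$, put $\gamma=(\nu+1)/2$ and

$$g(z)=\int_0^\infty y^{1-\nu}e^{-(z+y)^2/2}dy,\qquad G=g'',\qquad H=e^{z^2/2}G .$$

The integral representation of $D$ [22] gives $G=\Gamma(2-\nu)e^{-z^2/4}D_\nu$. Integration by parts gives $g''+zg'+(\nu-1)g=0$, and consequently

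$$G''+zG'+(\nu+1)G=0,\qquad H''-zH'+\nu H=0,$$

$$H'=-\nu e^{z^2/2}g',\qquad H''=\nu(\nu-1)e^{z^2/2}g .$$

The functions $g$ and $G$ are bounded on $\mathbb R$. Both

$$\varphi(x,s)=s^{-\gamma}G(x/\sqrt s),\qquad\chi(x,s)=s^{1-\gamma}g(x/\sqrt s)$$

solve $\partial_su=\frac12\partial_x^2u$. They are therefore martingales along $(Z_r,s_r)$ in the absence of removal.

We have $H(0)<0$. On $z\ge0$, $H'$ is positive and $H''$ is positive and decreasing, and $H\sim Cz^\nu$ at infinity. So $H$ has a single positive zero $b=b(\nu)$. Also $|G|+|G'|\le C(1+|z|)^3e^{-z^2/2}$ for $z\ge-1$.

Since $H'$ is concave and $H'(0)>0$, the ratio $H'(z)/z$ decreases. Thus $H$ is concave in $z^2$. Its tangent at $b^2$ gives

$$G(z)\le k_1(z^2-b^2)\quad(z\ge0),\qquad k_1=e^{-b^2/2}H'(b)/(2b).\tag{S8}$$

The function $D_\nu$ is the Dirichlet ground state of $-\partial_z^2+z^2/4$ on $(b,\infty)$, with energy $\nu+\frac12$. By domain monotonicity, $b(\nu)$ increases. Moreover $D_\nu(\gamma^{-1/2})$ is positive at $\nu=1$ and negative at $\nu=2$. Hence $\gamma b^2=1$ has exactly one solution $\nu_*\in(1,2)$. This is Eq. (5), with $\mu=2/(\nu_*+1)$.

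For the rest of this section take $\nu=\nu_*$ and set $k=\gamma g(b)$. The integrand of $g$ is convex in $z^2$ for $z\ge0$. Since $g''(b)=0$, we have $g'(b)=-(\nu-1)g(b)/b$. The tangent at $b^2$ is therefore

$$g(z)\ge k\,[1-(\gamma-1)z^2]\qquad(z\ge0).\tag{S9}$$

Let $f=2\gamma H/H'(b)$. Define $\Psi=1$ on $(-\infty,b]$ and $\Psi(z)=1-\int_b^zf$ for $z>b$, and put

$$V(x,s)=s^\gamma\Psi(x/\sqrt s).$$

For $z>b$ we have $\Psi''-z\Psi'+2\gamma\Psi=0$, because the left side vanishes at $b$ and has zero derivative. Thus $V$ is continuously differentiable and nonincreasing in $x$. It satisfies $-\partial_sV\le\frac12\partial_x^2V$, with equality for $x>b\sqrt s$. Finally, the identity $(f'g-fg'-zfg)'=-2fg$ gives

$$\int_0^\infty(1-\Psi)(-g')\,dz=\int_b^\infty fg\,dz=k .\tag{S10}$$

### S4. Upper bound on the remaining variance

We show that $s_t\le\varepsilon_t^{\mu-o(1)}$. Fix $\nu\in(\nu_*,2)$, so that $\gamma b^2>1$, and set

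$$M_t=E[\varphi(|W_t|,s_t);S_t],\qquad Y_t=\varepsilon_ts_t^{-\gamma}.$$

Consider round $t+1$. We drop the index $t+1$ from $v,q,e,\delta,\sigma,d,\xi$ and the index $t$ from $s,\varepsilon,\ell,Y$.

Without memory and sign changes, fine-tuning would leave $M$ unchanged. Sign changes and the events $|d|>\sigma\ell$ and $|\xi|>\ell$ have negligible probability, so they contribute $o(Y\delta)$. Outside these events the step is at most $\varepsilon^c\sqrt s$. The mean value theorem and Eqs. (S2) and (S7) then bound the effect of $d$ by

$$CY\ell^5\sigma/\sqrt s\le CY\varepsilon\ell^6\sqrt{\delta v/s}.$$

By Eq. (S8), pruning changes $M$ by at least $k_1s^{-\gamma}(b^2e-q/s)$. Up to errors $o(Y)(\delta+v/s)$, we obtain

$$M_{t+1}-M_t\ge k_1Y(b^2\delta-v/s),\qquad Y_{t+1}-Y_t=Y(\gamma v/s-\delta).$$

Choose $k_2$ with $k_1/\gamma<k_2<k_1b^2$. In the increment of $M_t+k_2Y_t$, both $\delta$ and $v/s$ then have positive coefficients. This sequence is therefore eventually nondecreasing. There are two cases.

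First suppose that $\tau_{t+1}\ge b\sqrt{s_t}$ for arbitrarily large $t$. At such a round $\varphi\ge0$ on $S_{t+1}$, so $M_t\ge-CY\delta$ and $M_t+k_2Y_t>0$. From then on $M_t+k_2Y_t\ge c$. Equation (S7) gives $M_t\le CY_t\ell_t^4$, and so $s_t^\gamma\le C\varepsilon_t\ell_t^4$.

Otherwise $\tau_{t+1}<b\sqrt{s_t}$ for all $t\ge t_0$, where $t_0$ may be taken arbitrarily large. Consider $\max\{\varphi(|x|,s),0\}$. It vanishes near $x=0$, and elsewhere it is the maximum of two solutions of the heat equation. Under $P^{(t_0)}$, fine-tuning can therefore only increase its expectation. Pruning removes only points where it vanishes. Its expectation on $S_t$ thus stays above its positive value at $t_0$, and Eqs. (S4) and (S7) give

$$s_t^\gamma\le C(\varepsilon_t\ell_t^4)^{1-\sqrt{\varepsilon_{t_0}}}.$$

Letting $t_0\to\infty$, we find in both cases that $\liminf\log s_t/\log\varepsilon_t\ge1/\gamma$. Now let $\nu\downarrow\nu_*$. ∎

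### S5. Lower bound on the remaining variance

Now take $\nu=\nu_*$ and $\gamma=1/\mu$. Put $Y_t=\varepsilon_ts_t^{-\gamma}$ and $Y_t^*=\max_{r\le t}Y_r$. We must show that $Y_t^*\le s_t^{-o(1)}$.

**Lemma 3.** *For each fixed $\eta>0$,*

$$\int g\Big(\frac x{\sqrt{(1+\eta)s_t}}\Big)dF_t(x)\ge(k-o(1))\,\varepsilon_t .\tag{S11}$$

*Proof.* Put $u_r=s_r+\eta s_t$. Stop the bounded positive martingale $\chi(Z_r,u_r)$ at removal, and apply Lemma 1. This gives

$$\int\chi(x,u_t)\,dF_t\ge(1-o(1))\sum_{r>t}E[\chi(|W_{r-1}|,u_{r-1});B_r]-o(\varepsilon_tu_t^{1-\gamma}).$$

By Eq. (S9), term $r$ is at least $k[e_ru_{r-1}^{1-\gamma}-(\gamma-1)q_ru_{r-1}^{-\gamma}]$. Replacing $q_r$ by $\varepsilon_rv_r$ changes the sum by $o(\varepsilon_tu_t^{1-\gamma})$. By convexity of $u^{1-\gamma}$, the bracket is then at least $\varepsilon_{r-1}u_{r-1}^{1-\gamma}-\varepsilon_ru_r^{1-\gamma}$. These differences sum to $\varepsilon_tu_t^{1-\gamma}$. ∎

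**Lemma 4.** *For all $t$ and all $x\ge0$, $F_t(x)\le CY_t^*(x^2+s_t)^\gamma$.*

*Proof.* Let $\Omega<\infty$ be the supremum of $F_u(x)/L^{2\gamma}$ over $u\le t$ and $x\ge0$, where $L^2=x^2+s_u$. If $L$ exceeds a small fixed constant, the ratio is at most $CY_t^*$, since $Y^*_t\ge Y_0$.

Otherwise let $r\le u$ be the first round with $s_r\le L^2$. By Eq. (S7), $s_r\ge L^2/2$. Launching walkers at $r$ gives, for any integer $J\ge2$,

$$F_u(x)\le\varepsilon_r+2F_r(JL)+2\sum_{j\ge J}F_r((j+1)L)\,T(j-1).$$

The first two terms are at most $C_JY_t^*L^{2\gamma}$. For large fixed $J$, the last is at most $\Omega L^{2\gamma}/2$. Hence $\Omega\le CY_t^*+\Omega/2$. ∎

The next proof adapts the discrete barriers of Ref. [23] and the intersection comparison used for blow-up problems [24].

**Lemma 5.** *There is a constant $C$ such that, for every large $\Lambda$ and all $t\ge t(\Lambda)$,*

$$Y_r\le C(\log\Lambda)^2\,Y_t^*\quad\text{whenever }r\ge t\text{ and }s_r\ge s_t/\Lambda .$$

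*Proof.* Launch walkers at $t$. Measure lengths in units of $\sqrt{s_t}$ and masses in units of $Y_t^*s_t^\gamma\ge\varepsilon_t$. Below, $o(1)$ refers to $t\to\infty$ at fixed $\Lambda$, and $c,C$ do not depend on $\Lambda$.

Put $\lambda=(\log\Lambda)^2$ and $a_0=C_0\lambda$, with $C_0$ a large constant. Let $\tilde Y_r=\tilde\varepsilon_rs_r^{-\gamma}$. By Lemma 1, it suffices to show that $\tilde Y_r\le2a_0$ while $s_r\ge1/\Lambda$. Suppose that this fails.

*A round with a high threshold.* Consider the rounds at which $\tilde Y$ sets a record above $a_0$, up to its first passage above $2a_0$. The increments of $\log\tilde Y$ in these rounds sum to at least $\log2$. Those of $\log(1/s)$ sum to at most $\log\Lambda$. With $\beta=\log2/\log\Lambda$, one such round $r$ therefore satisfies

$$\log(\tilde\varepsilon_{r-1}/\tilde\varepsilon_r)\le(\gamma-\beta)\log(s_{r-1}/s_r).$$

Set $a=\tilde Y_r>a_0$. Since $\tilde\varepsilon_r\ge\Lambda^{-\gamma}\varepsilon_t$, Lemma 1 and Eq. (1) give $\tilde\varepsilon_r\sim\varepsilon_r$ and $\tilde e_r\sim e_r$. Hence $\delta_r\le(\gamma-\beta+o(1))v_r/s_{r-1}$. Comparing with Eq. (S2), we obtain

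$$\tau_r\ge z_1\sqrt{s_{r-1}},\qquad z_1=(\gamma-\beta/2)^{-1/2}>b .\tag{S12}$$

*A comparison profile.* Let $t'$ be the first round with $s_{t'}\le1/2$. Up to $t'$ we have $\tilde Y\le C$, so $r>t'$. Let $K_v$ be the Gaussian kernel of variance $v$. The function $m_j=\tilde\varepsilon_j-\tilde F_j$ satisfies

$$m_j=K_{v_j}*\min(m_{j-1},\tilde\varepsilon_j).$$

Let $\mathcal E(x,s)=\exp[x+(1-s-\lambda)/2]$, which solves $-\partial_s\mathcal E=\frac12\partial_x^2\mathcal E$. Define

$$U_{t'}=(aV-\mathcal E)(\cdot,s_{t'}),\qquad U_j=K_{v_j}*\min(U_{j-1},as_j^\gamma).$$

Each $U_j$ is nonincreasing. With $\omega=\max_{j>t}(s_{j-1}^\gamma-s_j^\gamma)=o(1)$, we claim that

$$aV-a\omega-\mathcal E\le U_j\le aV\qquad\text{at }s=s_j.\tag{S13}$$

Both bounds follow by induction. The lower function at $s_{j-1}$ is unaffected by the minimum, and $K_{v_j}*V(\cdot,s_{j-1})\ge V(\cdot,s_j)$. For the upper bound, run the heat flow from $\min(V(\cdot,s_{j-1}),s_j^\gamma)$ while $s$ decreases to $s_j$. It stays below $s_j^\gamma$, and hence below $V$ on $x\le b\sqrt s$. The maximum principle gives the same inequality on $x>b\sqrt s$.

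*A single crossing.* Let $\mathcal D_j=m_j-U_j$. We show that the positive part $(\mathcal D_j)_+$ is nondecreasing in $x$ for $t'\le j<r$.

Define $z_0>b$ by $\Psi(z_0)=1/2$. For $x\le z_0\sqrt{s_{t'}}$ we have $\mathcal D_{t'}\le C-ca<0$. By Lemma 4 and Gaussian smoothing, the density of walkers at $t'$ is at most $C(1+x)^{\nu+1}$ on $x\ge0$. For $x\ge z_0\sqrt{s_{t'}}$ this gives

$$\mathcal D_{t'}'(x)\ge-C(1+x)^{\nu+1}+ca(1+x)^\nu+e^{x-\lambda/2}>0 .$$

Indeed, the second term outweighs the first for $x\le\lambda$, and the third does so for $x>\lambda$. The property thus holds at $t'$.

Because $r$ is a record, $\tilde\varepsilon_j\le as_j^\gamma$ for $t\le j\le r$. Taking the two minima then replaces $\mathcal D_+$ by $\min\{\mathcal D_+,(\tilde\varepsilon_j-U_{j-1})_+\}$, which is again nondecreasing.

Convolution also preserves the property. Fix a level $y\ge0$. Either $\mathcal D\le y$ everywhere, which persists, or $\mathcal D-y$ is nonpositive to the left of some $x_0$ and positive to its right. In the second case,

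$$\frac{[K_v*(\mathcal D-y)](x)}{K_v(x-x_0)}$$

is nondecreasing, because $K_v(x-x')/K_v(x-x_0)$ increases in $x$ for $x'>x_0$ and decreases for $x'<x_0$. So once $K_v*\mathcal D$ exceeds $y$, it does so at all larger $x$.

*The contradiction.* Write $s=s_{r-1}$ and $\rho=1-\Psi(z_1)\ge c\beta^2$. By Eq. (S12), $m_{r-1}\ge\tilde\varepsilon_r\ge a(s^\gamma-\omega)$ on $x\le z_1\sqrt s$. Hence $\mathcal D_{r-1}\ge a(\rho s^\gamma-\omega)>0$ at $x=z_1\sqrt s$, and therefore at every larger $x$. Combining this with Eq. (S13) and $\tilde\varepsilon_{r-1}\le as^\gamma$ gives, for $z\ge0$,

$$\frac{\tilde F_{r-1}(z\sqrt s)}{as^\gamma}\le1-\Psi(z)-\rho\,\mathbf 1_{z\ge z_1}+C\Lambda^\gamma e^{z-\lambda/2}+o(1).$$

By Eq. (S10), the integral of the right side against $-g'(z)$ is at most

$$k-\rho g(z_1)+C\Lambda^\gamma e^{-\lambda/2}+o(1).$$

For large $\Lambda$ this is below $k-\rho g(z_1)/2$. The integral remains below $k-\rho g(z_1)/3$ if the right side is evaluated at $z\sqrt{1+\eta}$, for some small $\eta=\eta(\Lambda)>0$. Lemma 1 transfers the bound to $F_{r-1}$, and $\varepsilon_{r-1}\sim as^\gamma$. After integration by parts, this contradicts Lemma 3 at round $r-1$. ∎

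Iterating Lemma 5 and using $s_{t+1}/s_t\to1$ gives

$$\limsup_{t\to\infty}\frac{\log Y_t^*}{\log(1/s_t)}\le\frac{\log[C(\log\Lambda)^2]}{\log(\Lambda/2)} .$$

Letting $\Lambda\to\infty$ completes the proof of Eq. (S1).

### S6. Scaling of the observables

*Norm and overlap.* By Eq. (3), the increments $w_r-w_{r-1}$ are mutually orthogonal. By Eq. (4), their second moments are $p_r^2v_r/\alpha$. So $w_t$ converges in mean square, and

$$E(w_c-w_0)^2-E(w_t-w_0)^2=(\alpha+o(1))s_t.$$

The fresh noise does not contribute to $R$. The Cauchy–Schwarz inequality gives

$$|R_c-R_t|\le\Big(\sum_{r>t}q_r\Big)^{1/2}+\sum_{r>t}\sigma_r\le C\sqrt{\varepsilon_ts_t}=o(s_t),\tag{S14}$$

where the last step uses $\mu<1$. Since $E(w_t-w_0)^2=Q_t-2R_t+1$, we get $Q_c-Q_t=(\alpha+o(1))s_t$. This proves Eq. (6).

In particular $Q_c>0$. Since $w_c$ vanishes with positive probability and $w_0$ does not, $R_c^2<Q_c$. The test observables are therefore smooth near $(Q_c,R_c)$.

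*Evolution metric and threshold.* Let $S_\infty=\bigcap_tS_t$ and $W_\infty=\lim W_t$. Up to $o(\sqrt{s_t})$ in $L^2$, the displacement $W_\infty-W_t$ is an $\mathcal N(0,s_t)$ variable independent of $S_t$. Since $P(S_t\setminus S_\infty)\to0$, the numerator of $EM$ is $(1+o(1))s_t$. Its denominator tends to the variance of $W_\infty$ given $S_\infty$, which is positive because $W_\infty$ has no atoms.

The upper bound on the thresholds follows from Eqs. (S1) and (S6). For the lower bound, choose $u$ with $\varepsilon_u\sim\varepsilon_t^2$. Equation (S2) gives $s_t\sim s_t-s_u\le C\ell_t\max_{r>t}\tau_r^2$. This proves Eq. (7).

*Pseudogap.* The proof of Lemma 4 works with any exponent $0<\gamma'<1/\mu$, and the corresponding $Y_t^*$ is bounded. Letting $t\to\infty$ gives the upper bound in Eq. (8).

For the lower bound, put

$$L=\ell_t\sqrt{s_t}+\max_{r>t}\tau_r=\varepsilon_t^{\mu/2+o(1)}.$$

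Later displacements larger than $\ell_t\sqrt{s_t}$ have negligible probability, so $F_t(L)\ge(1-o(1))\varepsilon_t$. Launch walkers at the first round $t_0$ with $s_{t_0}\le\sqrt{s_t}$. Since $\varepsilon_t=\varepsilon_{t_0}^{2+o(1)}$, the additive error in Lemma 1 is still negligible at $t$.

Given its starting point and its endpoint $Z_t=x$, a free walk is a Gaussian bridge that increases pointwise with $x$. Its survival probability is thus nondecreasing in $x$. Starting points above $\ell_t\sqrt{s_{t_0}}$ reach $[0,3L]$ with negligible probability. For the others, the free transition density is constant on $[0,3L]$ up to a factor $1+o(1)$.

It follows that $F_t(3L)\ge(3-o(1))\varepsilon_t$. At most $\varepsilon_t$ of this mass is removed later, so $P(0<|w_c|\le4L)\ge\varepsilon_t$. Since $\varepsilon_{t+1}/\varepsilon_t\to1$, this proves Eq. (8) and completes the Theorem. ∎

*Positive overlap.* The variable $W_\infty-W_0$ is centered Gaussian and independent of $W_0$. Let $\Sigma^2=EW_\infty^2$. There is $c_0>0$, depending only on $\alpha$ and the law of $W_0$, such that $|W_0|\ge c_0$ and $|W_\infty|\ge c_0\Sigma$ outside an event of probability $\alpha/2$. To see this, use the density of $W_0$ when $\Sigma^2\le2$ and the Gaussian density otherwise.

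Let $\mathcal F$ be the event that a weight in $S_\infty$ ever changes sign. Then

$$R_c/\Sigma\ge\alpha c_0^2/2-2\sqrt{E[W_0^2;\mathcal F]} .$$

By Eq. (S3), this is positive when $\sum_te^{-c/\delta_t}$ is small enough. For the schedules given after Eq. (1), that sum tends to zero as $t_*\to\infty$.

*Deep networks.* The accuracy, the class frequencies and $OE$ are averages of bounded functions of the dense and pruned input-layer fields, which are jointly Gaussian. Their covariance at $p_c$ is nondegenerate, because different neurons have independent weights and no nontrivial combination of $w_0$ and $w_c$ is constant. The averages are therefore smooth in the covariance. So is $PE$, since each class frequency is either positive or identically zero.

Covariances between different neurons are products of mean weights. The estimate (S14), with $W_0$ replaced by $1$, shows that they differ from their critical values by $o(s_t)$. With $Q^{(i)}$ the squared norm per weight of neuron $i$, we obtain

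$$O_c-O_t=\alpha s_t\sum_i\frac{\partial O}{\partial Q^{(i)}}+o(s_t).$$

This gives Eq. (9) whenever the sum is nonzero.

## References

[1] F. Rosenblatt, Psychol. Rev. **65**, 386 (1958).

[2] E. Gardner, J. Phys. A **21**, 257 (1988).

[3] M. Bouten, A. Engel, A. Komoda, and R. Serneels, J. Phys. A **23**, 4643 (1990).

[4] S. Han, J. Pool, J. Tran, and W. Dally, Adv. Neural Inf. Process. Syst. **28**, 1135 (2015).

[5] J. Frankle and M. Carbin, The lottery ticket hypothesis, arXiv:1803.03635.

[6] D. Pesce, Y.-H. He, and G. Caldarelli, Phase transitions in neural networks pruning, arXiv:2602.15224.

[7] J. S. Rosenfeld, J. Frankle, M. Carbin, and N. Shavit, On the predictability of pruning across scales, PMLR **139**, 9075 (2021).

[8] H. Pan, N. Aggarwal, and J. H. Pixley, Pruning-induced phases in fully-connected neural networks, arXiv:2603.12316.

[9] A. Pontlevy and F. De Vico Fallani, Structural heterogeneity and learning in artificial neural networks, arXiv:2612.18721.

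[10] X. Chang, Y. Li, S. Oymak, and C. Thrampoulidis, Provable benefits of overparameterization in model compression, arXiv:2012.08749.

[11] E. Koyuncu, Theoretical guarantees for one-shot magnitude pruning and compute-adaptive early exit, arXiv:2609.12337.

[12] B. Elesedy, V. Kanade, and Y. W. Teh, Lottery tickets in linear models, arXiv:2007.08243.

[13] S. Ament and C. Gomes, On the optimality of backward regression, arXiv:2106.03235.

[14] E. Frantar and D. Alistarh, SparseGPT, arXiv:2301.00774.

[15] L. Breiman, First exit times from a square root boundary, in *Proc. Fifth Berkeley Symposium on Mathematical Statistics and Probability* (1967).

[16] P. L. Krapivsky and S. Redner, Am. J. Phys. **64**, 546 (1996).

[17] G. I. Barenblatt, *Scaling, Self-similarity, and Intermediate Asymptotics* (Cambridge University Press, 1996).

[18] M. Müller and M. Wyart, Annu. Rev. Condens. Matter Phys. **6**, 177 (2015).

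[19] M. Belkin, D. Hsu, and J. Xu, SIAM J. Math. Data Sci. **2**, 1167 (2020).

[20] E. Bolthausen, Commun. Math. Phys. **325**, 333 (2014).

[21] M. Bayati and A. Montanari, IEEE Trans. Inf. Theory **57**, 764 (2011).

[22] *NIST Digital Library of Mathematical Functions*, Secs. 12.5 and 12.8.

[23] G. Carinci, A. De Masi, C. Giardinà, and E. Presutti, Free boundary problems in PDEs and particle systems, arXiv:1607.08124.

[24] A. A. Samarskii, V. A. Galaktionov, S. P. Kurdyumov, and A. P. Mikhailov, *Blow-up in Quasilinear Parabolic Equations* (de Gruyter, 1995).
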